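# On information plus noise kernel random matrices: the sharp noise threshold in operator norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kernel matrices built from data that are the sum of a signal and of high-dimensional noise with covariance $S$. El Karoui (2010b) approximated such matrices in Frobenius norm by a kernel matrix of the signal, provided $\operatorname{tr}S^2\to0$. We keep his assumptions: the noise is a linear image of i.i.d. entries with four moments, and the kernel is only Lipschitz.

We construct a new approximation and determine its worst-case error in operator norm up to a constant factor, for every sample size $n$, dimension, covariance and signal. The kernel is convolved with a Gaussian and, for distance kernels, shifted by the squared lengths of the noise vectors. After this correction, no Lipschitz kernel is worse than the linear one by more than a constant factor. For signals of bounded variance, the approximation holds uniformly over kernels if and only if $\operatorname{tr}S^2=o(n)$ and $\|S\|\to0$. Elliptical noise and inner-product kernels are also treated.

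## 1. Introduction

Kernel PCA, spectral clustering and many manifold learning algorithms work with the spectrum of a matrix with entries $f(|X_i-X_j|^2)/n$ or $f(X_i'X_j)/n$. For data drawn from a fixed distribution, this spectrum approaches that of an integral operator [Koltchinskii and Giné (2000)]. For high-dimensional noise and smooth $f$, the matrix is close to a linear function of the Gram matrix [El Karoui (2010a)].

El Karoui (2010b) introduced the intermediate model
$$X_i=Y_i+N_i,\qquad N_i=S^{1/2}U_i,\qquad S=\Sigma_p/p .$$
Here $Y_i\in\mathbb R^p$ is the signal, and $U_i$ has i.i.d. standardized entries with fourth moment $\mu_4$. Put
$$\nu=\operatorname{tr}S,\qquad \tau^2=\operatorname{tr}S^2,\qquad \lambda=\|S\| .$$
Let $M_f(i,j)=f(|X_i-X_j|^2)/n$. Let $\widetilde M_f$ have the same diagonal, and off-diagonal entries $f(|Y_i-Y_j|^2+2\nu)/n$. If $\mathbf E|Y_i-a|^2\le C_1$ for some fixed $a$, Theorem 2.1 of that paper gives
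$$\mathbf E\sup_f\|M_f-\widetilde M_f\|_F^2\le CC_0^2(\tau^2+\lambda C_1),\tag{1.1}$$
where the supremum runs over $C_0$-Lipschitz functions. The condition $\tau\to0$ says that the noise barely perturbs individual squared distances, apart from a common shift. The spectral applications of (1.1), however, use only the operator norm. It is therefore natural to ask how much noise can be tolerated in that norm.

Several later papers bear on this question.

- El Karoui and Wu (2016), Ding and Wu (2023) and Ding and Ma (2023) study noisy kernel matrices and Laplacians, mainly for the Gaussian kernel. For that kernel, Landa, Coifman and Kluger (2021) remove the effect of the lengths $|N_i|$ by a diagonal scaling.
- Amini and Razaee (2021) bound the deviation of a kernel matrix from its mean by $O(\lambda^{1/2})$. They assume Gaussian-type concentration and a kernel that is Lipschitz in the points $X_i$. When $f'$ is of order one near $2\nu$, that Lipschitz constant is at least of order $\sqrt\nu$. Since $\lambda\nu\ge\tau^2$, their bound still requires $\tau\to0$. For the linear kernel and isotropic sub-Gaussian noise, they obtain a rate of the kind proved below.
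- The scaling $\tau\asymp1$, with $p\asymp n$, was studied for pure noise by Cheng and Singer (2013), Do and Vu (2013) and Fan and Montanari (2019), and for mixtures by Liao and Couillet (2019). The norm bounds of Fan and Montanari require smooth odd kernels and light tails.
- Kaushik, Romberg and Muthukumar (2025) give a general norm bound by decoupling, at the cost of factors of $\log n$. Fernandez V and Zhu (2026) and Mao and Muthukumar (2026) use decoupling for threshold kernels of Gaussian or spherical data, also with logarithmic losses.

Our main result is that, for an explicit matrix $\widehat M_f$, the term $\tau^2$ in (1.1) can be replaced in operator norm by $\tau^2/n+\lambda^2$. The bound has no logarithmic factor, needs no assumption beyond those of (1.1), and is matched by a lower bound for every signal and every covariance. With the supremum over $f$ inside the expectation, an additional term is needed, but the threshold for consistency is the same. For $\Sigma_p=\sigma^2\mathrm{Id}_p$, the admissible range grows from $\sigma^2\ll\sqrt p$ to $\sigma^2\ll\min(p,\sqrt{np})$, and this range is exact.

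Entrywise Taylor expansion is not available in this range. We instead write each row of the error as an average of linear forms in resampled coordinates, plus a remainder that is small in Frobenius norm. The resampling idea comes from Stein's method and from Ivanisvili, van Handel and Volberg (2020). Decoupling is used as in Mei, Misiakiewicz and Montanari (2022) and in the papers just cited. A theorem of Tikhomirov (2018) avoids the logarithm, and an inequality of Talagrand (1995) gives uniformity in $f$.

## 2. Results

We write $|v|$ for the Euclidean norm, $\|M\|$ and $\|M\|_F$ for the operator and Frobenius norms, and $\|\xi\|_q$ for the $L^q$ norm of a random variable. Constants $C,c>0$ depend only on $\mu_4$. We denote by $\mathcal F_{C_0}$ the class of $C_0$-Lipschitz functions on $\mathbb R$. With $G$ a standard normal variable, we set
$$T_\sigma f(w)=\mathbf Ef(w+\sigma G).$$

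Throughout, $n\ge2$ and the $U_i$ are i.i.d. The signal $(Y_i)_{i\le n}$ is independent of them and square integrable, and otherwise arbitrary. The letters $x,x_i,y_j$ denote independent copies of $U_1$.

Expanding the moments gives, for vectors $b$ and symmetric matrices $Q$,
$$\|b'x\|_4\le C|b|,\qquad \operatorname{var}(x'Qx)\le2\mu_4\|Q\|_F^2.\tag{2.1}$$
Hence, for any matrix $Q$,
$$\mathbf E\max_{i\le n}|Qx_i|^2\le\|Q\|_F^2+C\sqrt n\,\|Q'Q\|_F\le C(\|Q\|_F^2+n\|Q\|^2).\tag{2.2}$$

### 2.1. The case of Gaussian-like noise

Let $\bar Y$ be the average of the $Y_i$, and put
$$V=\frac1n\sum_i\mathbf E|Y_i-\bar Y|^2,\qquad \kappa^2=\frac1n\sum_i\mathbf E(Y_i-\bar Y)'S(Y_i-\bar Y).$$
Then $\kappa^2\le\lambda V\le\lambda C_1$. Define $\widehat M_f(i,i)=f(0)/n$ and, for $i\ne j$,
$$\widehat M_f(i,j)=\frac1n\,T_{2\tau}f\big(|Y_i-Y_j|^2+|N_i|^2+|N_j|^2\big).$$

**Theorem 2.1.** *Let $\mathcal E=\tau^2/n+\lambda^2+\kappa^2$. For all $n$, $p$, $S$ and all signal distributions,*
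$$cC_0^2\,\mathcal E\le\sup_{f\in\mathcal F_{C_0}}\mathbf E\|M_f-\widehat M_f\|^2\le CC_0^2\,\mathcal E .$$
*The lower bound holds for $f(w)=C_0w$. If $U_1$ is symmetric, then for this $f$ every matrix $M^\circ$ that is a function of $(Y_i,|N_i|)_{i\le n}$ satisfies*
$$\mathbf E\|M_f-M^\circ\|^2\ge cC_0^2\,\mathcal E,\qquad \mathbf E\|M_f-M^\circ\|_F^2\ge cC_0^2(\tau^2+\kappa^2).$$

The last inequality shows that no choice of approximating matrix of this kind can pass the threshold $\tau\to0$ in Frobenius norm. The change of norm is thus necessary.

So is the change of matrix. By (2.1), $\mathbf E\sup_f\|\widehat M_f-\widetilde M_f\|_F^2\le CC_0^2\tau^2$, so the two approximations agree when $\tau\to0$. But for $Y_i=0$ and $f(w)=|w-2\nu|$, we have $\|\widehat M_f-\widetilde M_f\|\ge\tau\mathbf E|G|$.

The upper bound will follow from a statement about rectangular arrays.

**Proposition 2.2.** *Let $A$ be symmetric with $\|A\|_F=1$, and let $1/2\le|\sigma_j|\le1$. Let $\rho_i$ be a function of $x_i$ with $\mathbf E\rho_i^2\le\mu_4$. Let $f_{ij}\in\mathcal F_1$, possibly depending on $y_j$. Then the $n\times n$ matrix*
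$$H(i,j)=f_{ij}(\rho_i+\sigma_jx_i'Ay_j)-T_{\sigma_j}f_{ij}(\rho_i)$$
*satisfies $\mathbf E\|H\|^2\le C(n+n^2\|A\|^2)$.*

We need three lemmas. The first adapts Tikhomirov's theorem to our setting.

**Lemma 2.3.** *(a) Let $q>2$. Let $\Xi$ be an $n\times n$ matrix whose rows $\beta_i$ are independent and satisfy $\|v'\beta_i\|_q\le\sigma|v|$ for all $v$. Then*
$$\mathbf E\|\Xi\|^2\le C_q\big(n\sigma^2+\mathbf E\max_i|\beta_i|^2\big).$$
*(b) The $n\times p$ matrix $B$ with rows $Ay_j$ satisfies $\mathbf E\|B\|^2\le C(\|A\|_F^2+n\|A\|^2)$.*

*Proof.* (a) We may assume $\sigma=1$ and $n\ge16$. We use the following case of Theorem 1 of Tikhomirov (2018). Let $\beta^*_1,\dots,\beta^*_{2n}$ be i.i.d. centered vectors in $\mathbb R^n$, with covariance between $\mathrm{Id}$ and $2\,\mathrm{Id}$, and with $\|v'\beta_1^*\|_q\le C_q|v|$ for all $v$. Then, with probability at least $1-1/n$,
$$\Big\|\sum_k\beta_k^*\beta_k^{*\prime}\Big\|\le C_q'\big(n+\max_k|\beta_k^*|^2\big).$$

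The Hoffmann-Jørgensen inequality [Ledoux and Talagrand (1991), Proposition 6.8] bounds the expected norm of a sum of independent terms by a constant times the expected largest term plus the $7/8$-quantile of the largest partial sum. Here the norms of the partial sums increase. So the last display also holds with expectations on both sides.

To construct $\beta_k^*$, draw a uniform index $i_k\le n$, take a fresh copy of $\beta_{i_k}$, multiply it by a random sign, and add a standard Gaussian vector. Each index is drawn at least once with probability at least $1/2$. Jensen's inequality, applied to the Gaussian vectors and then to the indices, gives $\mathbf E\|\sum_k\beta_k^*\beta_k^{*\prime}\|\ge\frac12\mathbf E\|\Xi\|^2$.

The largest of the $2n$ fresh copies exceeds $t$ in norm with probability at most
$$\min\Big(1,2\sum_iP(|\beta_i|>t)\Big)\le4P\big(\max_i|\beta_i|>t\big).$$
Hence $\mathbf E\max_k|\beta_k^*|^2\le C(n+\mathbf E\max_i|\beta_i|^2)$, which proves (a).

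(b) Let $\mathsf G$ be an independent $p\times n$ standard Gaussian matrix. Testing on the top left singular vector of $B$ gives $n\|B\|^2\le\mathbf E_{\mathsf G}\|B\mathsf G\|^2$. Given $\mathsf G$, part (a) with $q=4$, together with (2.1) and (2.2), yields $\mathbf E_y\|B\mathsf G\|^2\le Cn\|\mathsf G'A\|^2$. Finally, $\mathbf E\|\mathsf G'A\|^2\le C(\|A\|_F^2+n\|A\|^2)$ by Chevet's inequality and Gaussian concentration. ∎

In the next two lemmas, $x_k$ denotes the $k$th coordinate of $x$. For $b\in\mathbb R^p$, put
$$\varepsilon=\varepsilon(b)=\Big(\sum_kb_k^4\Big)^{1/2},\qquad W=b'x,\qquad \xi_k=b_kx_k1_{\{|b_kx_k|\le1\}},\qquad \widetilde W=\sum_k\xi_k .$$
We have $|b_kx_k-\xi_k|\le\min(|b_kx_k|^2,|b_kx_k|^4)$. Consequently, if $|b|\le2$ and $t\in[-8,8]$,
$$\|W-\widetilde W\|_2\le C\varepsilon,\qquad \mathbf Ee^{t\xi_k}=1+O(b_k^2),\qquad \mathbf Ee^{8|\widetilde W|}\le C.\tag{2.3}$$

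Let $\Gamma=\{\zeta\in\mathbb C:\operatorname{Re}\zeta=\pm1\}$. Call $(b,\zeta)$ *admissible* if $1/4\le|b|\le2$, $\zeta\in\Gamma$ and $|\zeta|\varepsilon\le c_0$. Here $c_0$ is a small constant depending only on $\mu_4$.

**Lemma 2.4.** *For admissible $(b,\zeta)$, there is a decomposition*
$$e^{\zeta\widetilde W}-\mathbf Ee^{\zeta\widetilde W}=\mathsf L_b(\zeta)+\mathsf R_b(\zeta)$$
*into functions of $x$ with the following properties.*

*(a) $\|\mathsf R_b(\zeta)\|_2\le C\varepsilon$.*

*(b) Let $B$ have rows $b_j$, and let $w\in\mathbb C^n$ vanish at every $j$ for which $(b_j,\zeta)$ is not admissible. Then, for $2\le q\le4$,*
$$\Big\|\sum_jw_j\mathsf L_{b_j}(\zeta)\Big\|_q\le C|\zeta|^{1-2/q}\|B\|\,|w| .$$

It is essential that the bound in (a) does not grow with $|\zeta|$.

*Proof.* – *The decomposition.* Put
$$z_k=e^{\zeta\xi_k},\qquad \varphi_k=\mathbf Ez_k,\qquad d_k=z_k-\varphi_k,\qquad \ell_k=\zeta b_kx_k\varphi_k .$$
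Since $|\zeta|\ge1$ and $|z_k|\le e$, Taylor's formula gives $\|z_k-1-\zeta b_kx_k\|_2\le C|\zeta|^2b_k^2$. Thus $|\varphi_k-1|\le C\min(1,|\zeta|^2b_k^2)\le C|\zeta b_k|$. It follows that both $d_k$ and $\ell_k$ are within $C|\zeta|^2b_k^2$ of $\zeta b_kx_k$ in $L^2$.

Regard $d$ and $\ell$ as elements of the Hilbert space with inner product $\langle u,v\rangle=\sum_k\mathbf Eu_k\bar v_k$ and norm $\|\cdot\|_*$. If $c_0$ is small enough,
$$|\zeta|/8\le\|d\|_*\le3|\zeta|,\qquad \|d-\ell\|_*\le C|\zeta|^2\varepsilon\le\|d\|_*/2 .$$
Set $\alpha=\|d\|_*^2/\langle\ell,d\rangle$ and $\delta=d-\alpha\ell$. Then $|\alpha|\le2$ and $|\alpha-1|\le2\|d-\ell\|_*/\|d\|_*$. Therefore
$$\langle\delta,d\rangle=0,\qquad \|\delta\|_*\le4\|d-\ell\|_*\le C|\zeta|^2\varepsilon .\tag{2.4}$$

For $0\le s\le1$, let $\Pi_s=\prod_h(\varphi_h+sd_h)$, and let $\Pi_s^{(k)}$ be this product without its $k$th factor. We have $\Pi_1=e^{\zeta\widetilde W}$, $\Pi_0=\mathbf E\Pi_1$ and $\partial_s\Pi_s=\sum_kd_k\Pi_s^{(k)}$. So we may take
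$$\mathsf L_b(\zeta)=\alpha\int_0^1\sum_k\ell_k\Pi_s^{(k)}\,ds,\qquad \mathsf R_b(\zeta)=\int_0^1\sum_k\delta_k\Pi_s^{(k)}\,ds .$$

– *On $\mathsf R_b$.* Let
$$m_h=\mathbf E|\varphi_h+sd_h|^2=\mathbf E|z_h|^2-(1-s^2)\mathbf E|d_h|^2 .$$
Let $P$, $P_k$ and $P_{kl}$ denote the product of the $m_h$ with no factor, the $k$th factor, and the $k$th and $l$th factors omitted. By (2.3), $\mathbf E|z_h|^2=1+O(b_h^2)$, and also $\mathbf E|d_h|^2\le e^2$. Hence
$$P,\ P_k,\ P_{kl}\le Ce^{-c(1-s)|\zeta|^2},\qquad |1-m_km_l|\le C(b_k^2+b_l^2+1-s).\tag{2.5}$$

Put $a_k=\mathbf E\delta_k\bar d_k$. The $\delta_k$ are centered and the coordinates are independent, so
$$\mathbf E\Big|\sum_k\delta_k\Pi_s^{(k)}\Big|^2=\sum_k\mathbf E|\delta_k|^2P_k+s^2\sum_{k\ne l}a_k\bar a_lP_{kl}.$$
Write $P_{kl}=P+P_{kl}(1-m_km_l)$. By (2.4), $\sum_ka_k=0$, so the contribution of $P$ is $-s^2P\sum_k|a_k|^2\le0$. For the rest, Cauchy–Schwarz gives
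$$\sum_k|a_k|\le3|\zeta|\,\|\delta\|_*,\qquad \sum_kb_k^2|a_k|\le C\varepsilon\|\delta\|_* .$$
By (2.5), the second moment above is therefore at most
$$C\|\delta\|_*^2\big(1+|\zeta|\varepsilon+(1-s)|\zeta|^2\big)e^{-c(1-s)|\zeta|^2}.$$
Taking square roots and integrating in $s$ gives $\|\mathsf R_b(\zeta)\|_2\le C\|\delta\|_*/|\zeta|^2\le C\varepsilon$.

– *On $\mathsf L_b$.* Fix $s$, and let $\eta_k$ be independent Bernoulli variables with mean $1-s$. Form $x^*$ from $x$ by replacing $x_k$ with an independent copy whenever $\eta_k=1$. Then $x^*$ has the law of $x$, and it is independent of the vector $\eta x=(\eta_kx_k)_k$. Computing coordinate by coordinate,
$$\mathbf E[\eta_kx_k\Pi_s(x^*)\mid x]=(1-s)\,x_k\varphi_k\Pi_{s^2}^{(k)}(x).$$
Substitute $s^2$ for $s$ in the definition of $\mathsf L$, and attach an index $j$ to the objects built from $b_j$. This gives
$$\sum_jw_j\mathsf L_{b_j}(\zeta)=\zeta\int_0^1\frac{2s}{1-s}\,\mathbf E[(\eta x)'B'u\mid x]\,ds,\qquad u_j=w_j\alpha_j\Pi_{j,s}(x^*).$$

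The coordinates of $\eta x$ are independent and centered, with second and fourth moments at most $C(1-s)$. For fixed $v$, it follows that $\mathbf E|(\eta x)'v|^q\le C(1-s)|v|^q$ for $q=2$ and $q=4$, and hence for $2\le q\le4$. Since $u$ is independent of $\eta x$,
$$\|(\eta x)'B'u\|_q\le C(1-s)^{1/q}\|B\|\,|w|\max_j\|\Pi_{j,s}\|_4 .$$

Now $\Pi_s=\mathbf E[\Pi_1(x^*)\mid x]$, so $\|\Pi_s\|_8\le C$ by (2.3). Also $\|\Pi_s\|_2^2=P$. Hölder's inequality and (2.5) give $\|\Pi_s\|_4\le Ce^{-c(1-s)|\zeta|^2}$. Part (b) follows, because
$$\int_0^1(1-s)^{1/q-1}e^{-c(1-s)|\zeta|^2}ds\le C|\zeta|^{-2/q}.\qquad∎$$

We now pass from exponentials to Lipschitz functions. Put $\gamma(f)=\min(1,\|f\|_\infty)^{1/20}$.

**Lemma 2.5.** *Let $\rho$ be a function of $x$ with $\mathbf E\rho^2\le\mu_4$. Let $b\in\mathbb R^p$ and $1/2\le|\sigma|\le1$, and put $\omega=\varepsilon(b)+\big||b|-|\sigma|\big|$. There are functions $\Lambda_f(x,b)$, linear in the Lipschitz function $f$, and a function $r(x,b)$, not depending on $f$, such that $\|r\|_2\le C\omega$ and the following hold for $f,f_j\in\mathcal F_1$:*

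*(i) $|f(\rho+W)-T_\sigma f(\rho)-\Lambda_f|\le r$;*

*(ii) $|\Lambda_f|\le C\gamma(f)(1+|W|+r)$;*

*(iii) if $B$ has rows $b_j$, then $\big\|\sum_jv_j\Lambda_{f_j}(x,b_j)\big\|_{21/10}\le C\max_j\gamma(f_j)\,\|B\|\,|v|$.*

*Proof.* If $|b|\notin[1/4,2]$ or $\varepsilon>c_0/2$, take $\Lambda_f=0$ and $r=1+|W|$. In this case $\omega\ge c$, so $\|r\|_2\le2+\omega\le C\omega$. We now treat the remaining $b$.

– *Construction.* For $m\in\mathbb Z$, put $g_m=f(m+\cdot)-f(m)$ and $\psi_m=g_m/(2\cosh)$. Write $\psi_m(w)=\int\hat\psi_m(u)e^{iuw}du$. For $f\in\mathcal F_1$, we have $|g_m(w)|\le\min(|w|,2\|f\|_\infty)$. Thus $\psi_m'$ is bounded by $C$ in $L^2$ and in $L^\infty$, and $\psi_m$ is bounded by $C\min(1,\|f\|_\infty)$ in both norms. By Plancherel's theorem and Hölder's inequality,
$$\int(1+u^2)^{19/20}|\hat\psi_m(u)|^2du\le C\gamma(f)^2.\tag{2.6}$$

Fix a smooth even function $\chi$, supported in $[-1,1]$, with $0\le\chi\le1=\chi(0)$. For $\zeta=\pm1+iu$, let $\phi_m(\zeta)=\hat\psi_m(u)\chi(2\varepsilon u/c_0)$. The pair $(b,\zeta)$ is admissible on the support of $\phi_m$. Moreover,
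$$\int_\Gamma\phi_m(\zeta)e^{\zeta w}|d\zeta|=2\cosh(w)\,(\psi_m*\mathsf k)(w),$$
where $\int\mathsf k=1$, $\int|\mathsf k|\le C$ and $\int|w\,\mathsf k(w)|\,dw\le C\varepsilon$. This integral therefore differs from $g_m(w)$ by at most $Ce^{|w|}\min(\varepsilon,\|f\|_\infty)$.

With $m=\lfloor\rho\rfloor$ and $h=\rho-m$, define
$$\Lambda_f=\operatorname{Re}\int_\Gamma\phi_m(\zeta)e^{\zeta h}\,\mathsf L_b(\zeta)\,|d\zeta| .$$

– *On (i) and (ii).* Let
$$R_*^2=\int_{\Gamma\cap\{|\zeta|\varepsilon\le c_0\}}|\zeta|^{-19/10}|\mathsf R_b(\zeta)|^2|d\zeta| .$$
By Lemma 2.4(a), $\|R_*\|_2\le C\varepsilon$. Put $F(t)=\mathbf Ef(t+\widetilde W)$ for deterministic $t$. Insert the decomposition of Lemma 2.4 into the definition of $\Lambda_f$. Using (2.3), Cauchy–Schwarz and (2.6), we obtain
$$\big|\Lambda_f-f(\rho+\widetilde W)+F(\rho)\big|\le C\min(\varepsilon,\|f\|_\infty)e^{|\widetilde W|}+C\gamma(f)R_* .\tag{2.7}$$

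The mean central limit theorem [Goldstein (2010)] bounds the Wasserstein distance between $W/|b|$ and $G$ by $\sum_k\mathbf E|b_kx_k|^3/|b|^3\le C\varepsilon$. With (2.3), this gives $\|F-T_\sigma f\|_\infty\le C\omega$. So (i) holds with
$$r=C\big(|W-\widetilde W|+\omega+\varepsilon e^{2|\widetilde W|}+R_*\big),$$
and $\|r\|_2\le C\omega$.

If $\|f\|_\infty\ge1$, then (ii) follows from (i). Otherwise it follows from (2.7) and the inequality
$$\min(\varepsilon,\|f\|_\infty)e^{|\widetilde W|}\le\|f\|_\infty^{1/2}\big(1+\varepsilon e^{2|\widetilde W|}\big).$$

– *On (iii).* Let $\gamma=\max_j\gamma(f_j)$, and set $\phi_{j,m}=0$ for the $b_j$ excluded at the start. On the event $\lfloor\rho\rfloor=m$, the sum in (iii) is bounded in absolute value by $e\,\Phi_m$, where
$$\Phi_m=\int_\Gamma\Big|\sum_jv_j\phi_{j,m}(\zeta)\mathsf L_{b_j}(\zeta)\Big|\,|d\zeta| .$$
Use Lemma 2.4(b) with $q=7/2$, then Cauchy–Schwarz and (2.6):
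$$\|\Phi_m\|_{7/2}\le C\|B\|\int_\Gamma|\zeta|^{3/7}\Big(\sum_jv_j^2|\phi_{j,m}(\zeta)|^2\Big)^{1/2}|d\zeta|\le C\gamma\|B\|\,|v| .$$
The last step uses $6/7-19/10<-1$.

Let $\pi_m=P(\lfloor\rho\rfloor=m)$. By Hölder's inequality, the moment of order $21/10$ of the sum in (iii) is at most $C(\gamma\|B\||v|)^{21/10}\sum_m\pi_m^{2/5}$. Finally,
$$\sum_m\pi_m^{2/5}\le\Big(\sum_m(1+m^2)\pi_m\Big)^{2/5}\Big(\sum_m(1+m^2)^{-2/3}\Big)^{3/5}\le C.\qquad∎$$

*Proof of Proposition 2.2.* Work conditionally on $y=(y_j)$, and put $b_j=\sigma_jAy_j$. Apply Lemma 2.5 to each entry. This produces matrices $\Lambda$ and $r$ with $|H-\Lambda|\le r$ entrywise, and the rows of $\Lambda$ are independent. Put
$$\gamma=\max_{i,j}\gamma(f_{ij}),\qquad \Theta=n+n\|B\|^2+n\sum_j\omega_j^2 .$$

We have $\mathbf E_x\|r\|_F^2\le C\Theta$. By (ii) and (2.2), the largest squared row norm of $\Lambda$ has expectation at most $C\gamma^2\Theta$. So (iii) and Lemma 2.3(a) give
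$$\mathbf E_x\|\Lambda\|^2\le C\gamma^2\Theta .\tag{2.8}$$

By (2.1),
$$\mathbf E\varepsilon(b_j)^2\le C\sum_k(A^2)_{kk}^2\le C\|A\|^2,\qquad \mathbf E(|Ay_j|-1)^2\le\operatorname{var}(y_j'A^2y_j)\le C\|A\|^2.\tag{2.9}$$
With Lemma 2.3(b), this gives $\mathbf E\Theta\le C(n+n^2\|A\|^2)$. We conclude from $\|H\|\le\|\Lambda\|+\|r\|_F$. ∎

*Proof of Theorem 2.1.* We may take $C_0=1$ and $\tau>0$, and condition on the signal.

– *The upper bound.* For $i\ne j$,
$$|X_i-X_j|^2=|Y_i-Y_j|^2+|N_i|^2+|N_j|^2-2N_i'N_j+2(Y_i-Y_j)'(N_i-N_j).$$
Deleting the last term changes $M_f$ by a matrix whose squared Frobenius norm, maximized over $f$, has expectation at most $16\kappa^2$. Put
$$A=-\frac S\tau,\qquad \rho(x)=\frac{x'Sx-\nu}{2\tau},\qquad a_{ij}=\frac{|Y_i-Y_j|^2}{2\tau},\qquad g(w)=\frac{f(2\nu+2\tau w)}{2\tau}.$$
Then $g\in\mathcal F_1$ and $\mathbf E\rho^2\le\mu_4$. What remains of $M_f-\widehat M_f$ is $2\tau/n$ times the off-diagonal part of the matrix
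$$H_g(i,j)=g\big(a_{ij}+\rho(x_i)+\rho(y_j)+x_i'Ay_j\big)-T_1g\big(a_{ij}+\rho(x_i)+\rho(y_j)\big),\tag{2.10}$$
evaluated at $x_i=y_i=U_i$.

Any matrix $F$ with zero diagonal equals $4\mathbf E_I[P_IFP_{I^c}]$, where $I$ is a uniform random subset and $P_I$ is the coordinate projection. On the block $I\times I^c$, the law of (2.10) is unchanged if $x$ and $y$ are taken independent. So we may take them independent at the cost of a factor $16$ in the second moment. This remains true with a supremum over $g$ inside the expectation.

Proposition 2.2 now gives $\mathbf E\|H_g\|^2\le C(n+n^2\lambda^2/\tau^2)$. This proves the upper bound.

– *The lower bound.* For $f(w)=w$, the matrix $D=M_f-\widehat M_f$ has zero diagonal and
$$nD(i,j)=2(Y_i-Y_j)'(N_i-N_j)-2N_i'N_j .$$
We bound its norm in three ways.

First, $\mathbf E\|D\|_F^2=16\kappa^2+4\tau^2(n-1)/n$. Hence $\mathbf E\|D\|^2\ge2\tau^2/n$.

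Second, $\mathbf E[(D\mathbf 1)_i\mid N_i]=2(Y_i-\bar Y)'N_i$. Hence $\mathbf E\|D\|^2\ge\mathbf E|D\mathbf 1|^2/n\ge4\kappa^2$.

Third, let $v$ be a unit top eigenvector of $S$, and put $u_i=v'U_i$. Then $\mathbf Eu'Du=-2(n-1)\lambda$ and $\mathbf E|u|^4\le Cn^2$. Cauchy–Schwarz gives $\mathbf E\|D\|^2\ge c\lambda^2$.

If $U_1$ is symmetric, changing the sign of one $U_i$ shows that $\widehat M_f$ is the conditional expectation of $M_f$ given $(Y_i,|N_i|)_i$. By Jensen's inequality, in either norm, $\widehat M_f-M^\circ$ has second moment no larger than that of $M_f-M^\circ$. So $M_f-M^\circ$ has at least a quarter of the second moment of $D$. ∎

### 2.2. Uniformity over the class of kernels

In (1.1) the supremum is inside the expectation, which allows the kernel to be chosen from the data. We now obtain such a statement in the whole range of Theorem 2.1. The supremum is measurable, because $\mathcal F_{C_0}$ is separable for locally uniform convergence.

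**Theorem 2.6.** *Under the same assumptions,*
$$\mathbf E\sup_{f\in\mathcal F_{C_0}}\|M_f-\widehat M_f\|^2\le CC_0^2(\mathcal E+\Delta),$$
*where*
$$\Delta=\inf_{L>0}\Big\{\frac{L^2}{n^2}+\frac{\tau^2}{n^2}\sum_{i,j}P(|Y_i-Y_j|^2>L)\Big\}\le3\Big(\frac{\tau^2V}n\Big)^{2/3}.$$
*In particular, suppose that $C_0$ is fixed and that $\mu_4$ and $V$ stay bounded. Then the left side tends to $0$ if and only if*
$$\frac{\operatorname{trace}(\Sigma_p^2)}{np^2}\to0\qquad\text{and}\qquad\frac{\|\Sigma_p\|}p\to0 .$$

We always have $\Delta\le\tau^2$, so the theorem contains the operator norm form of (1.1). Moreover, $\Delta=O(\mathcal E)$, and the rate is optimal, in each of the following cases:

- the signal has squared diameter $O(\sqrt n\,\tau)$;
- $n^{-2}\sum_{i,j}\mathbf E|Y_i-Y_j|^4=O(\tau^2)$, which covers all signals with bounded fourth moments once $\tau\ge1$;
- $S$ is a multiple of the identity and $p=O(n)$, whatever the signal.

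In the first two cases, take $L$ of order $\sqrt n\,\tau$. In the third, $\Delta=O((\lambda^2V)^{2/3})=O(\lambda^2+\lambda V)$ and $\kappa^2=\lambda V$.

One might hope to drop $\Delta$ altogether, but the resulting statement is false. Take $S$ with $Se_1=0$ and $Y_i=t3^ie_1$, so that $\kappa=0$. Let $f$ be the distance to the set $\{|X_i-X_j|^2:i\ne j\}$. Then $M_f$ vanishes off the diagonal. As $t\to\infty$,
$$n\widehat M_f(i,j)\to\mathbf E_G|2\tau G+2N_i'N_j|\ge2\tau\mathbf E|G| .$$
By Fatou's lemma, the left side in Theorem 2.6, with $C_0=1$, is eventually at least $c\tau^2$. On the other hand, $\mathcal E/\tau^2$ can be arbitrarily small.

*Proof of Theorem 2.6.* The bound on $\Delta$ follows from Markov's inequality with $L^3=n^2\tau^2V$. The last assertion then follows from the upper bound and Theorem 2.1.

We use the reduction to (2.10), with $x$ and $y$ independent, and write $W_{ij}=x_i'Ay_j$. It suffices to show that, for every integer $K\ge\sqrt n$,
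$$\mathbf E\sup_{g\in\mathcal F_1}\|H_g\|^2\le C\big(K^2+n^2\|A\|^2+\#\{(i,j):|a_{ij}|>K\}\big).\tag{2.11}$$
Indeed, we can then take $K=\lceil\sqrt n+L/(2\tau)\rceil$ and multiply by $(2\tau/n)^2$.

– *Localization.* Let $\pi$ be the projection of $\mathbb R$ onto $[-4K,4K]$. The function $g-g\circ\pi$ is 1-Lipschitz and vanishes on that interval. So $|H_{g-g\circ\pi}(i,j)|$ is at most
$$(1+|W_{ij}|)\,1_{\{|a_{ij}|\vee|\rho(x_i)|\vee|\rho(y_j)|>K\}}+(|W_{ij}|-K)_++\mathbf E(|G|-K)_+ .$$
Since $\mathbf EW_{ij}^4\le C$, the last two terms have second moment $O(K^{-2})$. Also $\mathbf E[W_{ij}^2\mid x_i]=|Ax_i|^2\le2+2(|Ax_i|-1)^2$. By (2.9),
$$\mathbf E(1+W_{ij}^2)1_{\{|\rho(x_i)|>K\}}\le C(K^{-2}+\|A\|^2),$$
and likewise with $y_j$. As $n^2/K^2\le K^2$, the squared Frobenius norm of this envelope is within the bound (2.11).

Adding a constant to $g$ does not change $H_g$. We may therefore assume that $g=g\circ\pi$ and $g(0)=0$.

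– *Discretization.* For $l\ge0$, consider the continuous functions that vanish at $0$, are constant on each side outside $[-4K,4K]$, and have slope $\pm1$ on each dyadic interval of length $2^{-l}$ inside it. There are $2^{8K2^l}$ of them. Choosing slopes greedily, we find one, $g_l$, with $\|g-g_l\|_\infty\le2^{1-l}$.

Put $g_{-1}=0$ and $\vartheta_l=(g_l-g_{l-1})/2$. Then $\vartheta_l$ belongs to a fixed set $\mathcal D_l\subset\mathcal F_1$ of at most $2^{12K2^l}$ functions, each satisfying $\gamma(\vartheta)\le C2^{-l/20}$.

Let $\Lambda_g$, $r$ and $\Theta=\Theta(y)$ be as in the proof of Proposition 2.2, with $f_{ij}=g(a_{ij}+\rho(y_j)+\cdot)$. Exchanging the roles of $x$ and $y$ gives $\Lambda_g^\dagger$, $r^\dagger$ and $\Theta^\dagger(x)$. The matrices $\Lambda_g$ and $\Lambda^\dagger_g$ are linear in $g$. For $g\in\mathcal F_1$, they approximate $H_g$ entrywise to within $r$ and $r^\dagger$, respectively.

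– *Exceptional rows and columns.* We use Theorem 3.1.1 of Talagrand (1995). Let $\mathcal A$ have probability at least $1/2$ under a product measure. Then, outside an event of probability $4\cdot2^{-k}$, there are $x^1,x^2\in\mathcal A$ such that $x_i\in\{x_i^1,x_i^2\}$ for all but at most $k$ indices $i$.

Fix $y$ and $\vartheta\in\mathcal D_l$. By (2.8), we may take $\mathcal A=\{x:\|\Lambda_\vartheta\|\le C2^{-l/20}\sqrt\Theta\}$. Row $i$ of $\Lambda_\vartheta$ depends only on $x_i$. So, outside an event of probability $4\cdot2^{-k}$, deleting at most $k$ rows leaves a matrix of norm at most $2C2^{-l/20}\sqrt\Theta$. The same holds for the columns of $\Lambda^\dagger_\vartheta$, with $\Theta^\dagger$ in place of $\Theta$.

Let $D\ge1$ be the least integer such that, for all $l$ and all $\vartheta\in\mathcal D_l$, these bounds can be reached by deleting at most $2^lD$ rows and at most $2^lD$ columns, respectively. For integers $k\ge1$, a union bound gives
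$$P(D>12K+k)\le8\sum_{l\ge0}2^{-k2^l}\le16\cdot2^{-k}.$$
Hence $\mathbf ED^2\le CK^2$.

– *Assembling the pieces.* Given $g$, let $I_l$ and $J_l$ be the unions of the sets of rows and of columns deleted for $\vartheta_0,\dots,\vartheta_l$. Stop at the first $l^*$ with $2^{l^*}\ge n$, and redefine $I_{l^*}=J_{l^*}=\{1,\dots,n\}$. These sets increase with $l$ and have at most $2^{l+1}D$ elements.

For an entry $(i,j)$, let $s$ be the first $l$ with $i\in I_l$, and let $t\ge s$ be the first $l$ with $(i,j)\in I_l\times J_l$. Decompose
$$g=g_{s-1}+(g_{t-1}-g_{s-1})+(g-g_{t-1}).$$
The first two functions are 1-Lipschitz and 2-Lipschitz. Approximate their contributions to $H_g(i,j)$ using $\Lambda$ and $\Lambda^\dagger$, respectively. The third contributes at most $8\cdot2^{-t}$ if $t\ge1$, and at most $1+|W_{ij}|$ if $t=0$. Therefore
$$H_g=2\sum_{l<l^*}P_{I_l^c}\Lambda_{\vartheta_l}+2\sum_{l<l^*}P_{I_l}\Lambda^\dagger_{\vartheta_l}P_{J_l^c}+E,$$
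where, entrywise,
$$|E|\le r+2r^\dagger+8\sum_{l\le l^*}2^{-l}\mathbf 1_{I_l}\mathbf 1_{J_l}'+P_{I_0}(|W_{ij}|)_{ij}P_{J_0}.$$

The first two sums have total norm at most $C(\sqrt\Theta+\sqrt{\Theta^\dagger})$, since $\sum_l2^{-l/20}<\infty$.

The vectors $2^{-l/2}\mathbf 1_{I_l}$ have inner products at most $2D\,2^{-|l-l'|/2}$. So their Gram matrix has norm at most $CD$, and the same is true for the $J_l$. It follows that $\|\sum_l2^{-l}\mathbf 1_{I_l}\mathbf 1_{J_l}'\|\le CD$.

The last block has norm at most $2D+\|H^\circ\|$, where $H^\circ(i,j)=|W_{ij}|-\mathbf E|G|$. We have shown that
$$\sup_g\|H_g\|\le C\big(\sqrt\Theta+\sqrt{\Theta^\dagger}+\|r\|_F+\|r^\dagger\|_F+D+\|H^\circ\|\big).$$
Proposition 2.2 applies to $H^\circ$, and its proof bounds the second moments of the first four terms. This gives (2.11). ∎

### 2.3. The case of elliptical noise

Suppose now that $X_i=Y_i+R_iN_i$. The family $(Y_i,R_i)_{i\le n}$ is independent of the $U_i$, and $|R_i|\le R_\infty$. The $R_i$ may depend on each other and on the signal.

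El Karoui's Theorems 2.2 and 2.4 treat this model for noise satisfying a concentration inequality. We keep the independent coordinates used above. Both classes contain Gaussian noise, and neither contains the other.

#### 2.3.1. Euclidean distance kernels

**Theorem 2.7.** *Let $M_f(i,j)=f(|X_i-X_j|^2)/n$. Let $\widehat M_f$ have diagonal $f(0)/n$ and off-diagonal entries*
$$\frac1nT_{2R_iR_j\tau}f\big(|Y_i-Y_j|^2+R_i^2|N_i|^2+R_j^2|N_j|^2\big).$$
*Then, for every $f\in\mathcal F_{C_0}$,*
$$\mathbf E\|M_f-\widehat M_f\|^2\le CC_0^2\big[R_\infty^4(\tau^2/n+\lambda^2)+R_\infty^2\kappa^2\big].$$

*Proof.* Rescaling $S$, we may assume $R_\infty=C_0=1$. Condition on the $Y_i$ and $R_i$, and order the indices by increasing $|R_i|$. Remove the cross term as in Theorem 2.1. By symmetry, it suffices to bound the part of the remaining matrix with $i<j$. Entries with $R_iR_j=0$ vanish.

Split the columns into the classes $2^{-k-1}<|R_j|\le2^{-k}$, for $k\ge0$, and decouple. Take $A$ and $\rho$ as in (2.10). For $j$ in class $k$ and $i<j$, put
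$$\sigma_j=2^kR_j,\qquad \rho_i=2^kR_i\,\rho(x_i),$$
$$f_{ij}(w)=f\big(|Y_i-Y_j|^2+R_i^2\nu+R_j^2\,y_j'Sy_j+2^{1-k}\tau R_iw\big).$$
Set $f_{ij}=0$ for all other pairs. Each $f_{ij}$ is $2\tau4^{-k}$-Lipschitz, and class $k$ contributes $1/n$ times the matrix of Proposition 2.2. Its norm is therefore at most $C4^{-k}(\tau/\sqrt n+\lambda)$ in $L^2$. Summing over $k$ finishes the proof. ∎

#### 2.3.2. Inner-product kernels

For these kernels the approximating matrix does not involve the vectors $N_i$ at all. Put $V_0=n^{-1}\sum_i\mathbf E|Y_i|^2$.

**Theorem 2.8.** *Let $M_f(i,j)=f(X_i'X_j)/n$. Let $\widehat M_f$ have diagonal entries $f(|Y_i|^2+\nu R_i^2)/n$ and off-diagonal entries $T_{R_iR_j\tau}f(Y_i'Y_j)/n$. Then, for every $f\in\mathcal F_{C_0}$,*
$$\mathbf E\|M_f-\widehat M_f\|^2\le CC_0^2\big[R_\infty^4(\tau^2/n+\lambda^2)+R_\infty^2\lambda V_0\big].$$
*If $R_i=1$ for all $i$, then*
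$$cC_0^2\Big[\frac{\tau^2}n+\lambda^2\Big]\le\mathbf E\sup_{f\in\mathcal F_{C_0}}\|M_f-\widehat M_f\|^2\le CC_0^2\Big[\frac{\tau(\tau+V_0)}n+\lambda(\lambda+V_0)\Big].$$

*Proof.* Take $R_\infty=C_0=1$, and condition on the $Y_i$ and $R_i$. By (2.1), the diagonal and the cross terms $R_iN_i'Y_j$ contribute at most $C(\tau^2/n+\lambda V_0)$ to the expected squared Frobenius norm, uniformly in $f$. For the rest, decouple and apply Proposition 2.2 with
$$A=S/\tau,\qquad \rho_i=0,\qquad \sigma_j=1,\qquad f_{ij}(w)=f(Y_i'Y_j+\tau R_iR_jw)/\tau .$$

When $R_i=1$, the proof of (2.11) applies with $\rho=0$ and $a_{ij}=Y_i'Y_j/\tau$. Let $\hat V=n^{-1}\sum_i|Y_i|^2$. At most $n^2\hat V^2/L^2$ pairs satisfy $|Y_i'Y_j|>L$. The choice $L^2=n\tau\hat V$ gives the additional term $C\tau\hat V/n$, whose expectation is $C\tau V_0/n$.

For the lower bound, take $f(w)=w$. Removing the diagonal at most doubles the operator norm. The first and third lower bound arguments in the proof of Theorem 2.1 then apply to the off-diagonal part. ∎

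### 2.4. Practical consequences of the results

By Weyl's inequality and the Davis–Kahan theorem, our bounds transfer eigenvalues and separated eigenspaces from $\widehat M_f$ to $M_f$. They also hold after centering the rows or the columns, since centering does not increase the operator norm.

For inner-product kernels, three regimes appear. Take $R_i=1$ and a bounded signal, and suppose that $\tau^2=o(n)$ and $\lambda\to0$.

- If $\tau\to0$, then $T_\tau f$ approaches $f$. The kernel is preserved, as El Karoui (2010b) found.
- If $\tau\to\tau_0\in(0,\infty)$, then off the diagonal $M_f$ behaves like the kernel matrix of the signal for the blurred kernel $T_{\tau_0}f$. Individual inner products are corrupted by errors of order one, but the spectrum remains informative.
- If $\tau\to\infty$, then $|(T_\tau f)''|\le C_0/\tau\to0$. Up to a multiple of the identity and an error tending to $0$ in operator norm, $M_f$ is the matrix with entries $[T_\tau f(0)+(T_\tau f)'(0)\,Y_i'Y_j]/n$. When the slope stays away from $0$, kernel PCA reduces to linear PCA of the signal.

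For distance kernels, $\widehat M_f$ is, off the diagonal, a kernel matrix of the points $(Y_i,|N_i|^2)$. Throughout the admissible range, the noise thus acts by blurring the kernel and adding one coordinate to the signal.

## 3. Conclusions

Under the assumptions of El Karoui's Theorem 2.1, the operator norm approximation of information plus noise kernel matrices extends far beyond the range in which pairwise distances concentrate. For signals of bounded variance, it holds exactly when $\operatorname{trace}(\Sigma_p^2)/(np^2)$ and $\|\Sigma_p\|/p$ tend to zero. For a kernel fixed in advance, the worst-case error has the same order as for the linear kernel, at every sample size.

Two questions are not settled here. For kernels chosen from the data, we have the exact threshold, but we have shown the rate to be optimal only when $\Delta=O(\mathcal E)$. Some additional term is necessary, and we have not determined its exact order in the remaining cases. Also, our proof uses the independence of the coordinates of $U_i$, and it does not cover general noise satisfying only a concentration inequality.

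## References

Amini, A. A. and Razaee, Z. S. (2021). Concentration of kernel matrices with application to kernel spectral clustering. *Ann. Statist.* **49**.

Cheng, X. and Singer, A. (2013). The spectrum of random inner-product kernel matrices. *Random Matrices Theory Appl.* **2**.

Ding, X. and Ma, R. (2023). Learning low-dimensional nonlinear structures from high-dimensional noisy data: An integral operator approach. arXiv:2203.00126.

Ding, X. and Wu, H.-T. (2023). Impact of signal-to-noise ratio and bandwidth on graph Laplacian spectrum from high-dimensional noisy point cloud. arXiv:2011.10725.

Do, Y. and Vu, V. (2013). The spectrum of random kernel matrices: Universality results for rough and varying kernels. *Random Matrices Theory Appl.* **2**.

El Karoui, N. (2010a). The spectrum of kernel random matrices. *Ann. Statist.* **38** 1–50.

El Karoui, N. (2010b). On information plus noise kernel random matrices. *Ann. Statist.* **38** 3191–3216.

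El Karoui, N. and Wu, H.-T. (2016). Graph connection Laplacian methods can be made robust to noise. *Ann. Statist.* **44**.

Fan, Z. and Montanari, A. (2019). The spectral norm of random inner-product kernel matrices. *Probab. Theory Related Fields* **173**.

Fernandez V, M. and Zhu, Y. (2026). Spectral concentration and recovery in sparse high-dimensional random geometric graphs. arXiv:2607.14304.

Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. *Ann. Probab.* **38**.

Ivanisvili, P., van Handel, R. and Volberg, A. (2020). Rademacher type and Enflo type coincide. *Ann. of Math.* **192**.

Kaushik, C., Romberg, J. and Muthukumar, V. (2025). A general technique for approximating high-dimensional empirical kernel matrices. arXiv:2511.03892.

Koltchinskii, V. and Giné, E. (2000). Random matrix approximation of spectra of integral operators. *Bernoulli* **6**.

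Landa, B., Coifman, R. R. and Kluger, Y. (2021). Doubly stochastic normalization of the Gaussian kernel is robust to heteroskedastic noise. *SIAM J. Math. Data Sci.* **3**.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer, Berlin.

Liao, Z. and Couillet, R. (2019). Inner-product kernels are asymptotically equivalent to binary discrete kernels. arXiv:1909.06788.

Mao, C. and Muthukumar, V. (2026). Recovery of latent inner products from an anisotropic Gaussian random geometric graph. arXiv:2607.23723.

Mei, S., Misiakiewicz, T. and Montanari, A. (2022). Generalization error of random features and kernel methods: Hypercontractivity and kernel matrix concentration. arXiv:2101.10588.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS* **81** 73–205.

Tikhomirov, K. (2018). Sample covariance matrices of heavy-tailed distributions. *Int. Math. Res. Not.* arXiv:1606.03557.
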